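\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[]{Density of tangent planes of closed minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Gr}{{\rm Gr}_n(M)}

\begin{document}

\begin{abstract}
We show that, for a generic metric on a closed manifold of dimension $4\leq n+1\leq 7$, the tangent planes of the closed embedded minimal hypersurfaces are dense in the Grassmann bundle. This was known in dimension three. The proof is based on a closing lemma: after an arbitrarily small conformal change of the metric, a minimal hypersurface that is unstable in a given region can be doubled with a catenoidal neck in that region.
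\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the directions taken by the closed embedded minimal hypersurfaces of a Riemannian manifold.

Let $M^{n+1}$ be a closed connected manifold, $3\leq n+1\leq 7$. Every metric on $M$ has a smooth, closed, embedded minimal hypersurface (\cite{almgren}, \cite{pitts}, \cite{schoen-simon}). For a generic metric the union of these hypersurfaces is dense, by Irie, Marques and Neves \cite{imn}, and some sequence of them is equidistributed in $M$, by Marques, Neves and Song \cite{mns}.

It is asked in \cite{mns} whether equidistribution holds in the Grassmann bundle $\Gr$ of tangent hyperplanes. The theorem of \cite{mns} only controls test functions that are quadratic in the unit normal. It leaves open the possibility that all the hypersurfaces avoid an open subset of $\Gr$. Our main result excludes this.

\begin{thm}\label{density-introduction}
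Let $M^{n+1}$ be a closed connected manifold, $4\leq n+1\leq 7$. For a $C^\infty$-generic metric $g$ on $M$, the set of pairs $(x,T_x\Sigma)$, where $\Sigma$ is a smooth, connected, closed, embedded minimal hypersurface of $(M,g)$ and $x\in\Sigma$, is dense in $\Gr$.
\end{thm}

The density question was stated for $3\leq n+1\leq 7$ by Jiao and Zou \cite{jiao-zou}, who answered it for three-manifolds. De Rosa and Halavati \cite{derosa-halavati} obtained dense tangent planes for $n+1\leq 6$, but their hypersurfaces are critical for anisotropic functionals converging to the area, and not for the area itself.

Jiao and Zou show that if a plane is avoided, then there are minimal hypersurfaces with unbounded curvature near its base point. A blow-up limit is a nonflat complete minimal hypersurface whose Gauss map omits an open set. In $\mathbb{R}^3$ this contradicts a theorem of Osserman. In higher dimensions there is no contradiction, as the product of a two-dimensional catenoid with $\mathbb{R}^{n-2}$ shows.

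We use their curvature statement, and then construct a new hypersurface that takes the missing direction. For a minimal hypersurface $\Sigma$ and a function $f$ on $\Sigma$, set
$$
V=|A|^2+{\rm Ric}(\nu,\nu),\qquad Q(f)=\int_\Sigma |\nabla f|^2-Vf^2 .
$$
We call an open set $D\subset\Sigma$ unstable if $Q(f)<0$ for some $f\in C_c^\infty(D)$. If $D$ is two-sided this is the usual notion.

\begin{thm}\label{closing-introduction}
Let $\Sigma$ be a smooth, connected, closed, embedded minimal hypersurface of a closed manifold $(M^{n+1},g)$, $n\geq 3$, and let $D\subset\Sigma$ be unstable. Then there are a point $x\in D$, metrics $g_i$ conformal to $g$ with $g_i\rightarrow g$ smoothly, and smooth, connected, closed, embedded $g_i$-minimal hypersurfaces $S_i$, such that every hyperplane of $T_xM$ is a limit of tangent planes of the $S_i$.
\end{thm}

The hypersurface $\Sigma$ may be degenerate or one-sided, and may have any Morse index. Each $S_i$ consists of two sheets close to $\Sigma$ joined by many small catenoidal necks, and the tangent planes are found on a neck near $x$.

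Doubling constructions go back to Kapouleas and Yang \cite{kapouleas-yang}. The use of singular solutions of the Jacobi equation is due to Kapouleas \cite{kapouleas}, see also \cite{kapouleas-mcgrath}, and the equator of $S^4$ was doubled in \cite{kapouleas-zou}. The closest result to Theorem \ref{closing-introduction} is that of Chu and Stern \cite{chu-stern}, who double index one surfaces in generic three-manifolds. We take from them the idea of locating the necks at an extremum of an interaction energy.

The limiting density of our necks solves an obstacle problem, as does the density of vortices in \cite{sandier-serfaty}. This density cannot vanish on an unstable set. We maximize a reduced functional over both the number and the positions of the necks. The necks stay apart because otherwise it would be favorable to delete one of them. A comparison of this kind was used for spike solutions in \cite{ao-wei-zeng}. Finitely many slow modes are controlled by a penalty term, whose Lagrange multipliers give the conformal factor.

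We do not prove equidistribution in $\Gr$.

Section 2 collects the results that we quote and introduces the obstacle problem and the catenoid. In Section 3 we construct approximate solutions, and in Section 4 we reduce the problem to finite dimensions. Theorem \ref{closing-introduction} is proved in Section 5, and Theorem \ref{density-introduction} in Section 6.

\section{Preliminaries}

Let $\mathcal{T}_g\subset \Gr$ be the closure of the set of tangent planes of the smooth, connected, closed, embedded minimal hypersurfaces of $(M,g)$. The next two theorems are used only in Section 6.

\begin{thm}[\cite{jiao-zou}, Proposition 2.1]\label{jz}
Let $3\leq n+1\leq 7$. There is a residual set $\mathcal{G}_0$ of smooth metrics on $M$ with the following property. If $g\in\mathcal{G}_0$ and $(x,\Pi)\notin\mathcal{T}_g$, then for every neighborhood $B$ of $x$ and every $C>0$ there are a connected, closed, embedded minimal hypersurface $\Sigma$ and $y\in\Sigma\cap B$ with $|A_\Sigma|(y)>C$.
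\end{thm}

\begin{thm}[\cite{chodosh-li}, \cite{clms}, \cite{mazet}, \cite{hong-li-wang}]\label{bernstein}
A complete, connected, two-sided, stable minimal hypersurface immersed in $\mathbb{R}^{n+1}$, $4\leq n+1\leq 7$, is a hyperplane.
\end{thm}

From now until the end of Section 5, $\Sigma$ and $D$ are as in Theorem \ref{closing-introduction}. We write $L=\Delta+V$, and $d$ for the distance of $\Sigma$.

Let $\tS$ be the unit normal bundle of $\Sigma$. It is a double cover, disconnected if $\Sigma$ is two-sided, and we regard functions on $\Sigma$ as even functions on $\tS$. If $u>0$ is a function on a subset of $\tS$ and $\tau>0$ is small, the graph of $\tau u$ is the set of points $\exp(\tau u(\xi)\xi)$. Its area is $\int {\sf A}(\xi,\tau u,\tau\nabla u)$, where ${\sf A}$ is smooth and, since $\Sigma$ is minimal,
\begin{equation}\label{integrand}
{\sf A}(\xi,t,p)=\sqrt{1+|p|^2}-\tfrac12 Vt^2+O(|t||p|^2+|t|^3)
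\end{equation}
for bounded $p$. Hence the $L^2$-gradient with respect to $u$ of $\tau^{-2}$ times the area is
\begin{equation}\label{operator}
-\big(Lu+N_3(u)+N_2(u)\big),\qquad N_3(u)={\rm div}\frac{\nabla u}{\sqrt{1+\tau^2|\nabla u|^2}}-\Delta u .
\end{equation}
Here $N_3$ is a sum of terms $\tau^2\,\nabla u*\nabla u*\nabla^2u$, and $N_2$ is a sum of terms $\tau u\nabla^2u$, $\tau\nabla u*\nabla u$, $\tau u\nabla u$, $\tau u^2$. All coefficients are smooth functions of $(\xi,\tau u,\tau\nabla u)$.

\begin{prop}\label{obstacle}
There is a function $w$ on $\Sigma$, of class $C^{1,\alpha}$ for every $\alpha<1$, such that $0<w\leq 1$ and $\mu=Lw$ is a bounded nonnegative function supported in $\{w=1\}$. Regarded as a measure, it satisfies $\mu(D)>0$.
\end{prop}

\begin{proof}
Let $w$ minimize $Q$ among the $H^1$ functions with $|w|\leq 1$. We can replace $w$ by $|w|$, and $w\not\equiv0$ because the minimum is negative. Then $w$ solves the variational inequality for $1-\Delta$ with bounded right-hand side $(1+V)w$ and upper obstacle $1$. The regularity theory of the obstacle problem (\cite{kinderlehrer-stampacchia}, Chapter IV) gives the stated properties of $\mu$ and the regularity of $w$. The strong maximum principle on $\{w<1\}$ gives $w>0$. If $\mu(D)=0$, then $w$ is a positive solution of $Lw=0$ on $D$, and so $Q\geq0$ on $C^\infty_c(D)$. This contradicts the instability of $D$.
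\end{proof}

Let $G=(1-\Delta)^{-1}$, on $\Sigma$ or on $\tS$. On $\Sigma$ its kernel is positive, and we write it as
$$
G(x,q)=\frac{\varrho_q(x)^{2-n}}{(n-2)|S^{n-1}|}.
$$
Near $q$ we have $|\nabla^k(\varrho_q-d(\cdot,q))|\leq C_k\, d(\cdot,q)^{3/2-k}$. The function
$$
\Phi=w+G\mu=G\big((1+V)w\big)
$$
is of class $C^{3,\alpha}$ for every $\alpha<1$.

Since $n\geq3$, the catenoid $\cat\subset\mathbb{R}^n\times\mathbb{R}$ lies in a slab. We scale it so that it is the union of the graphs of $\pm U(|z|)$, $|z|\geq r_0$, where
$$
\frac{U'}{\sqrt{1+U'^2}}=\Big(\frac{r_0}{r}\Big)^{n-1},\qquad
U(r)=1-\frac{r_0^{n-1}}{n-2}\,r^{2-n}+\hat U(r),
$$
and $\hat U^{(k)}(r)=O(r^{4-3n-k})$. Put $\cat_R=\cat\cap\{|z|\leq R\}$, and define the flux and the renormalized area by
$$
\fc=|S^{n-1}|r_0^{n-1},\qquad \fa_R=|\cat_R|-2|B^n_R|,\qquad \fa=\lim_{R\to\infty}\fa_R .
$$
The renormalized area of $\lambda\cat$ is $\lambda^n\fa$. Differentiating at $\lambda=1$ with the first variation formula gives $n\fa=2\fc$.

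Fix a vector field $\Xi$ along $\cat$ that is transverse to $\cat$, has the symmetries of $\cat$, and equals $\pm e_{n+1}$ on the graph of $\pm U$ over $|z|\geq 2r_0$. The $\Xi$-graph of a function $\psi$ is $\{x+\psi(x)\Xi(x)\}$. Let $I_R(\psi)$ be the second derivative at $t=0$ of the area of the $\Xi$-graph of $t\psi$ over $\cat_R$, and let $I=I_\infty$. The integrand of $I$ is a uniformly positive quadratic form in $\nabla\psi$, plus lower order terms supported in $\cat_{2r_0}$.

The form $I$ has index one \cite{tam-zhou}. The Jacobi fields that tend to zero at infinity are spanned by the fields $T_1,\dots,T_n$ of the horizontal translations. This follows by separation of variables (see \cite{fakhi-pacard}). In degree zero the solutions come from the dilation and the vertical translation, and their limits at the two ends are $(1,1)$ and $(1,-1)$. In degree one the second solution comes from a rotation and is unbounded. Higher degrees are excluded by comparison with the positive radial factor of $T_1$.

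Fix a symmetric volume form on $\cat$ that equals $dz$ for $|z|\geq2r_0$, and a rotationally symmetric $Z\in C_c^\infty(\cat)$ with $I(Z)<0$. Multiplying the $T_a$ by a symmetric cutoff function, we obtain $\zeta_a\in C^\infty_c(\cat)$ with $\int\zeta_aT_b=\delta_{ab}$. Define
$$
\ell_0(\psi)=\frac{I(\psi,Z)}{I(Z)},\qquad \ell_a(\psi)=\int\zeta_a\psi\quad (1\leq a\leq n).
$$
For $a\geq1$, $\ell_a$ vanishes on rotationally symmetric functions. Fix $R_0\geq4r_0$ such that $Z$ and the $\zeta_a$ are supported in the interior of $\cat_{R_0}$.

\begin{prop}\label{catenoid}
There are $c_1,C_1>0$ such that, for all large $R$ and all $\psi\in H^1(\cat_R)$ with $\ell_0(\psi)=\dots=\ell_n(\psi)=0$,
$$
I_R(\psi)\geq c_1\int_{\cat_R}|\nabla\psi|^2-C_1R^{-n}\int_{\cat_R}\psi^2 .
$$
\end{prop}

\begin{proof}
Otherwise there are $R_k\to\infty$ and $\psi_k$ satisfying the constraints with $\int|\nabla\psi_k|^2=1$ and $I_{R_k}(\psi_k)+k\delta_k\leq 1/k$, where $\delta_k=R_k^{-n}\int\psi_k^2$. On each end the mean of $\psi_k$ is $O(\delta_k^{1/2})$. By the Poincar\'e--Sobolev inequality, $\psi_k$ minus this mean is bounded in $L^{2n/(n-2)}$. Thus $I_{R_k}(\psi_k)\geq-C(1+\delta_k)$, and so $\delta_k\to0$.

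A subsequence converges weakly on compact sets to a function $\psi\in L^{2n/(n-2)}$ of finite energy that satisfies the constraints and $I(\psi)\leq0$. Since $I$ has index one and $\psi$ is $I$-orthogonal to $Z$, the function $\psi$ is a Jacobi field. It tends to zero at infinity, so the constraints give $\psi=0$. Then the lower order terms of $I_{R_k}(\psi_k)$ tend to zero, which contradicts $\int|\nabla\psi_k|^2=1$.
\end{proof}

\section{Hypersurfaces with many necks}

We use two parameters. The number $\ep>0$ is small, and $\tau>0$ is small in terms of $\ep$. Constants $c,C$ do not depend on $\ep$, $\tau$ or the set of necks. The notation $o(1)$ refers to $\tau\to0$ with $\ep$ fixed.

For a finite set $P\subset\Sigma$ and $p\in P$, define
$$
\mu_P=\fc\,\tau^{n-2}\sum_{q\in P}\delta_q,\qquad v_P=\Phi-G\mu_P,\qquad b_P(p)=1-v_{P\setminus\{p\}}(p).
$$
The number $b_P(p)$ compares the height of the catenoid with the height of the sheets at $p$. Let $\|\cdot\|_*$ be the norm dual to $C^1(\Sigma)$. We say that $P$ is \emph{admissible} if
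\begin{equation}\label{admissible}
\|\mu_P-\mu\|_*\leq\ep^{n+1},\qquad b_P(p)\leq\ep\quad\text{for all }p\in P.
\end{equation}
In this case $\#P\leq C\tau^{2-n}$. For $x\in\Sigma$, let $q(x)$ be a nearest point of $P$, and put
$$
r_q(x)=\tau+d(x,q),\qquad r(x)=r_{q(x)}(x),\qquad s(x)=\tau/r(x).
$$

\begin{prop}\label{potential}
Let $P$ be admissible.
\begin{itemize}
\item[(i)] For $p\in P$ we have $1-w(p)+|b_P(p)|\leq C\ep$.
\item[(ii)] For $x\in\Sigma$ and $\sigma\geq\ep$,
$$
\sum_{q\neq q(x),\ d(x,q)\leq\sigma}\big(\tau/d(x,q)\big)^{n-2}\leq C(\ep+\sigma^2).
$$
In particular, points of $P$ are at least $c\,\ep^{-1/(n-2)}\tau$ apart.
\item[(iii)] The function $h=v_{P\setminus\{q(x)\}}-w$ satisfies $|h(x)|+r(x)|\nabla h(x)|\leq C\ep$.
\end{itemize}
\end{prop}

\begin{proof}
Use a cutoff function to split the kernel as $G=G'+G''$, where $G'$ is supported in $\{d\leq3\ep\}$ and $G''$ in $\{d\geq2\ep\}$. By \eqref{admissible} and the boundedness of $\mu$, both $G''(\mu_P-\mu)$ and $G'\mu$ are $O(\ep)$ in $C^1$. Therefore
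\begin{equation}\label{split}
v_P=w-G'\mu_P+O(\ep)\quad\text{with the error measured in }C^1.
\end{equation}
In particular $b_P(p)=(1-w(p))+G'\mu_{P\setminus\{p\}}(p)+O(\ep)$. The first two terms are nonnegative and $b_P(p)\leq\ep$. This proves (i), and it bounds by $C\ep$ the sum in (ii) when $x\in P$ and $\sigma=2\ep$.

For general $x$ we have $d(q,q(x))\leq2d(x,q)$, so the terms with $d(x,q)\leq\ep$ add up to at most $C\ep$. The other terms are estimated by replacing $\mu_P$ with $\mu$. This proves (ii). Item (iii) follows from (ii) and \eqref{split}.
\end{proof}

Near $q\in P$ we use Fermi coordinates over normal coordinates of $\Sigma$ centered at $q$, divided by $\tau$. We call them the \emph{scaled coordinates} at $q$. On bounded sets, $\tau^{-2}g$ differs from the Euclidean metric by $O(\tau)$ in every $C^k$ norm.

We define a hypersurface $S_P$ as follows. Over each ball $B_{R_0\tau}(q)$ it equals $\cat_{R_0}$ in the scaled coordinates. We call this piece the \emph{core} at $q$. Outside the balls $B_{2R_0\tau}(q)$ it is the graph of $\tau u_P$, where
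$$
u_P=\Phi+\sum_{q\in P}(U_q-1)=v_P+\sum_{q\in P}\hat U_q,\qquad U_q=U(\varrho_q/\tau),\quad \hat U_q=\hat U(\varrho_q/\tau).
$$
On $R_0\leq|z|\leq2R_0$ we interpolate between $U(|z|)$ and $u_P$ with a fixed radial cutoff function, and still call the result $u_P$.

By Proposition \ref{potential},
\begin{equation}\label{shape}
u_P=w+U_{q(x)}-1+O(\ep).
\end{equation}
Moreover, for fixed $R$ the part of $S_P$ over $B_{R\tau}(q)$ is, in scaled coordinates, the $\Xi$-graph over $\cat_R$ of a function that is $O(\ep)$ in $C^3$. It follows that $u_P\geq c>0$. So $S_P$ is closed, connected and embedded.

For a function $\phi$ on $S_P$, let $S_P(\phi)$ be the $\Xi$-graph of $\phi$ over the cores, in scaled coordinates, and the graph of $\tau(u_P+\phi)$ elsewhere. Put
$$
\cA_P(\phi)=\tau^{-2}\big(|S_P(\phi)|-2|\Sigma|\big).
$$
We identify the complement of the cores with a subset of $\tS$. We give $S_P$ the metric and the volume form of $\tS$ there, and extend them to the cores by fixed ones on $\cat$, scaled by $\tau$. Gradients of functionals with respect to this volume form are denoted by a prime. The copies of $Z,\zeta_a,\ell_a$ at $q$, in scaled coordinates, are denoted by $Z_q,\zeta_{q,a},\ell_{q,a}$.

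For $k\geq0$ define the weights
$$
W_k=|\log\tau|^k+\sum_{q\in P}\tau^{n-2}r_q^{2-n-k},\qquad \omega=1+\tau^{1/2}W_{5/2}.
$$
Proposition \ref{potential} gives $W_0\leq C$, and H\"older's inequality gives $W_jW_k\leq W_0W_{j+k}$. Also $\tau^jW_{j+k}\leq W_k$. Hence
\begin{equation}\label{weights}
\begin{gathered}
\tau W_1\leq C(s^{n-1}+\ep),\qquad \tau W_1W_2\leq C\omega,\\
\tau (W_1^2+W_2)\leq C\tau^{1/2}\omega,\qquad r^2\omega\leq C.
\end{gathered}
\end{equation}
On the cores, $W_k$ is comparable to $\tau^{-k}$ and $\omega$ to $\tau^{-2}$.

Fix a small $c_0>0$. For a tensor $T$ on $S_P$ or $\tS$ and a weight $W$, let $\|T\|_W$ be the supremum over $x$ of
$$
W(x)^{-1}\big(\sup|T|+r(x)^{1/2}[T]_{1/2}\big),
$$
where the supremum of $|T|$ and the H\"older seminorm are taken on the ball of radius $c_0r(x)$ about $x$. We put $\|\phi\|_X=\sum_{k=0}^2\|\nabla^k\phi\|_{W_k}$. Outside the cores $\|u_P\|_X\leq C$.

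\begin{prop}\label{green}
For functions on $\tS$ we have $\|Gf\|_X\leq C\|f\|_\omega$. Moreover $\int\omega\leq C$, and for $\sigma\geq\ep$
\begin{equation}\label{near}
\int_{B_\sigma(x)}d(x,y)^{2-n}\omega(y)\,dy\leq C\big(s(x)^{n-2}+\ep+\sigma^2\big).
\end{equation}
\end{prop}

\begin{proof}
We have $\omega\leq2+\sum_q\omega_q$, where $\omega_q=\tau^{n-3/2}r_q^{-n-1/2}$ and $\int\omega_q\leq C\tau^{n-2}$. Splitting the integral at $d(x,y)=r_q(x)/2$ gives
$$
\int d(x,y)^{2-n-k}\omega_q(y)\,dy\leq C\tau^{n-2}r_q(x)^{2-n-k}
$$
for $k=0,1$. The same holds for $k=2$ if we integrate over $d(x,y)\geq c_0r(x)$, because $(\tau/r_q)^{1/2}\log(r_q/r)$ is bounded. The constant term of $\omega$ contributes $C$ for $k=0,1$, and $C|\log\tau|$ for $k=2$. The part of $f$ supported within $4c_0r(x)$ of $x$ is handled by the Schauder estimates, since $r^{2-k}\omega\leq CW_k$. This proves the first statement.

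For \eqref{near}, use the case $k=0$ and Proposition \ref{potential} for the points with $d(x,q)\leq2\sigma$. The other $\omega_q$ add up to $o(1)$ on $B_\sigma(x)$.
\end{proof}

\begin{prop}\label{error}
If $P$ is admissible, then $\|\cA_P'(0)\|_\omega\leq C\ep$. If $\|\phi\|_X\leq c$, then
$$
\|(D\cA_P'(\phi)-D\cA_P'(0))\psi\|_\omega\leq C\|\phi\|_X\|\psi\|_X .
$$
\end{prop}

\begin{proof}
Over the balls $B_{2R_0\tau}(q)$ both statements follow by scaling, since $\cat$ is minimal. Elsewhere the second statement follows from \eqref{operator} and \eqref{weights}, which also give $\|N_2(u_P)\|_\omega\leq C\tau^{1/2}$.

Fix $x$ outside these balls and let $q=q(x)$. Away from $P$ we have $Lv_P=(1+V)(v_P-w)$. Therefore
\begin{align*}
Lu_P+N_3(u_P)={}&\Big[(1+V)(v_P-w)+V\sum_{q'}\hat U_{q'}\Big]+\sum_{q'\neq q}\Delta\hat U_{q'}\\
&+\big[\Delta\hat U_q+N_3(U_q)\big]+\big[N_3(u_P)-N_3(U_q)\big].
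\end{align*}

The first term is $O(\ep+s^{n-2})$ by Proposition \ref{potential}. We have $s^{n-2}\leq C\tau^{1/2}\omega$, as one sees by treating $r\leq\tau^{1/2}$ and $r\geq\tau^{1/2}$ separately. In the second term, $|\Delta\hat U_{q'}|\leq C(\tau/r_{q'})^{n-2}\omega_{q'}\leq C\ep\,\omega_{q'}$.

The third term would vanish if the metric were flat and $\varrho_q=d(\cdot,q)$. So it is bounded by $Cr^{1/2}s^{3n-4}r^{-2}\leq C\tau^{1/2}\omega$.

For the last term, put $u^o=u_P-U_q$. By Proposition \ref{potential}, $\tau|\nabla u^o|+\tau^2|\nabla^2u^o|\leq C\ep$. Hence this term is at most
$$
C\tau^2|\nabla u^o|W_1W_2+C\tau^2|\nabla^2u^o||\nabla U_q|^2\leq C\ep\,\omega,
$$
where we used $|\nabla U_q|^2\leq Cs^{2n-4}r^{-2}\leq C\omega$.

Differentiating any of these terms once costs a factor $C/r$. This gives the H\"older bounds.
\end{proof}

\section{The reduced functional}

Let $\varphi$ be a smooth function on $\tS$ that is odd or even. We define a function $F$ near $\Sigma$, and a function $\hat\varphi$ on $\tS$, by
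\begin{align*}
F(\exp(t\xi))&=(t/\tau)\varphi(\xi), & \hat\varphi&=\varphi &&\text{if $\varphi$ is odd},\\
F(\exp(t\xi))&=\tfrac12(t/\tau)^2\varphi(\xi), & \hat\varphi&=w\varphi &&\text{if $\varphi$ is even}.
\end{align*}
We extend $F$ to $M$ with a fixed cutoff function. Then $F$ is smooth, and $\tau^2F$ is bounded in every $C^k$ norm as $\tau\to0$. Since $w>0$, the functions $\hat\varphi$ span a dense subspace of $L^2(\tS)$.

Given $\varphi_1,\dots,\varphi_N$ and $K>0$, define
$$
m_i(\phi)=\int_{S_P(\phi)}F_i-\int_{\tS}F_i(\exp(\tau w(\xi)\xi))\,d\xi,\qquad
\cE_P=\cA_P+\frac K2\sum_{i=1}^N m_i^2 .
$$
If $\phi$ is a critical point of $\cE_P$, then $S_P(\phi)$ is minimal for the metric
\begin{equation}\label{metric}
\Big(1+K\sum_i m_i(\phi)\,\tau^2F_i\Big)^{2/n}g .
\end{equation}

Outside the cores, $m_i'(\phi)$ is a smooth function of $(\xi,u,\tau\nabla u,\tau^2\nabla^2u)$, where $u=u_P+\phi$, with derivatives bounded independently of $\tau$. The analogous statement holds on the cores in scaled coordinates.

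Let $\cB_P$ be the convex set of Lipschitz functions on $S_P$ with $|\phi|+\tau|\nabla\phi|\leq\ep^{1/4}$. For $\phi\in\cB_P$,
\begin{equation}\label{penalty}
|Dm_i(\phi)\psi|^2+|D^2m_i(\phi)[\psi,\psi]|\leq C\int\psi^2+\tau^2|\nabla\psi|^2 .
\end{equation}

\begin{prop}\label{hessian}
One can choose $\varphi_1,\dots,\varphi_N$ and $K$, independently of $\ep$ and $\tau$, so that for all admissible $P$ and all $\phi\in\cB_P$:
\begin{itemize}
\item[(i)] $D^2\cE_P(\phi)[\psi,\psi]\geq c\|\psi\|_{H^1}^2$ if $\ell_{q,a}(\psi)=0$ for $q\in P$, $0\leq a\leq n$;
\item[(ii)] $D^2\cE_P(\phi)[\psi,\psi]\leq -c\|\psi\|_{H^1}^2$ if $\psi$ is a linear combination of the $Z_q$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a large $R$, and take $\ep$ small in terms of $R$. Let $\mu^R$ be the measure obtained from $\mu_P$ by spreading each atom uniformly over $B_{R\tau}(q)$. By Proposition \ref{potential} and its proof, $h=G(\mu^R-\mu)$ satisfies $|h|\leq\kappa$, where $\kappa=CR^{2-n}$. The function $k=2\kappa+h$ takes values in $[\kappa,3\kappa]$, and $-\Delta k=\mu^R-\mu-h$. The inequality $\int(-\Delta k/k)f^2\leq\int|\nabla f|^2$ then gives
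\begin{equation}\label{trace}
\int_{\tS} f^2\,d\mu^R\leq3\kappa\int_{\tS}|\nabla f|^2+C\int_{\tS} f^2 .
\end{equation}

Let $\psi$ be as in (i). Restrict $\psi$ to the complement of the cores and extend it harmonically to a function $\psi^e$ on $\tS$. The Dirichlet integral of $\psi^e$ is at most $C$ times that of $\psi$. Near each core, the integrals of $\psi^2$ and $(\psi^e)^2$ control each other up to $C\tau^2\int|\nabla\psi|^2$.

Over $B_{R\tau}(q)$, the form $\tau^{2-n}D^2\cA_P(\phi)$ differs from $I_R$ by at most $C_R\,\ep^{1/4}$ times the square of the $H^1(\cat_R)$ norm. Outside these balls the integrand of $D^2\cA_P(\phi)$ is at least $c|\nabla\psi|^2-C\psi^2$, by \eqref{integrand}. We apply Proposition \ref{catenoid} to each neck, and estimate the sum of the negative terms by \eqref{trace} with $f=\psi^e$. If $R$ is large we get
$$
D^2\cA_P(\phi)[\psi,\psi]\geq c_2\|\psi\|_{H^1}^2-C_2\|\psi^e\|_{L^2}^2 .
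$$
The constants $c_2,C_2$ do not involve the penalty. By Rellich's theorem, there are $\varphi_1,\dots,\varphi_N$ and $K$ such that
$$
C_2\|\psi^e\|_{L^2}^2\leq\frac{c_2}2\|\psi\|_{H^1}^2+K\sum_i\Big(\int_{\tS}\hat\varphi_i\psi^e\Big)^2 .
$$

We fix these data. By \eqref{shape}, $u_P+\phi-w$ is $O(\ep^{1/4})$ in $L^2$, and by \eqref{weights} so is the slope $\tau|\nabla(u_P+\phi)|$. Hence $m_i(\phi)=O(\ep^{1/4})$ and
$$
Dm_i(\phi)\psi=\int_{\tS}\hat\varphi_i\psi^e+O(\ep^{1/4})\|\psi\|_{H^1}.
$$
The Hessian of the penalty is $K\sum_i\big((Dm_i)^2+m_iD^2m_i\big)$. With \eqref{penalty}, this proves (i) for small $\ep$.

Item (ii) holds because $I(Z)<0$, the supports of the $Z_q$ are disjoint, and by \eqref{penalty} the penalty contributes only $O(\tau^2)\|\psi\|^2_{H^1}$.
\end{proof}

From now on $\varphi_i$ and $K$ are fixed, and constants may depend on them. Since $m_i(0)=O(\ep)$, Proposition \ref{error} holds with $\cE_P$ in place of $\cA_P$. Let $\cL=D\cE_P'(0)$. Let $X_P$ be the space of functions $\phi\in C^{2,1/2}(S_P)$ with $\ell_{q,a}(\phi)=0$ for $q\in P$ and $1\leq a\leq n$. For $\lambda=(\lambda_{q,a})$, $1\leq a\leq n$, we write $\lambda\cdot\zeta=\tau^{-2}\sum\lambda_{q,a}\zeta_{q,a}$ and $|\lambda|=\max|\lambda_{q,a}|$.

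\begin{prop}\label{linear}
Let $P$ be admissible and $f\in C^{0,1/2}(S_P)$. There are unique $\phi\in X_P$ and $\lambda$ with $\cL\phi=f+\lambda\cdot\zeta$. They satisfy $\|\phi\|_X+|\lambda|\leq C\|f\|_\omega$ and
\begin{equation}\label{pointwise}
|\phi|\leq C\|f\|_\omega\,(s^{n-2}+\ep)+C_\ep\|\phi\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
The system is Fredholm of index zero, so it is enough to prove the estimates.

Write $\phi=\phi^++\phi^-$ with $\phi^-=\sum_q\ell_{q,0}(\phi)Z_q$, and test the equation with $\phi^+-\phi^-$. The multipliers drop out and the mixed terms cancel. Proposition \ref{green} gives $\int\omega\, G\omega\leq C$, and hence $\int\omega|\psi|\leq C\|\psi\|_{H^1}$ for every $\psi$. By Proposition \ref{hessian},
\begin{equation}\label{energy-estimate}
\|\phi\|_{H^1}\leq C\|f\|_\omega .
\end{equation}

Put $\Lambda=\sup|\phi|+\|f\|_\omega$. Testing the equation with $\zeta_{q,a}$ gives $|\lambda|\leq C\Lambda$. On each ball of radius $c_0r(x)$, rescaled to unit size, the equation is uniformly elliptic with coefficients bounded in $C^{0,1/2}$. Since $r^2\omega\leq C$, the rescaled $C^{2,1/2}$ norm of $\phi$ is at most $C\Lambda$.

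Let $\bar\phi$ be the function on $\tS$ obtained by cutting off $\phi$ on the annuli $R_0\leq|z|\leq2R_0$. Over the balls $B_{R\tau}(q)$ we use the local estimate just proved. Outside them we use it together with \eqref{operator} and \eqref{weights}. This gives
$$
\|(1-\Delta)\bar\phi\|_\omega\leq C_R\Lambda+C(R^{1-n}+\ep)\|\phi\|_X .
$$
By Proposition \ref{green}, $\|\phi\|_X\leq C\Lambda+C\|(1-\Delta)\bar\phi\|_\omega$. Taking $R$ large and $\ep$ small, we conclude that
$$
\|\phi\|_X+\|(1-\Delta)\bar\phi\|_\omega\leq C\Lambda .
$$
Green's formula on $B_\sigma(x)$ and \eqref{near} now give, for small $\sigma\geq\ep$,
\begin{equation}\label{decay}
|\phi|\leq C\Lambda(s^{n-2}+\ep+\sigma^2)+C_\sigma\|\phi\|_{L^2}.
\end{equation}

It remains to show that $\sup|\phi|\leq C\|f\|_\omega$, for then \eqref{pointwise} is the case $\sigma=\ep$. If this fails, there is a sequence of solutions with $\ep,\tau\to0$, $\sup|\phi|=1$ and $\|f\|_\omega\to0$. By \eqref{energy-estimate} and \eqref{decay}, $|\phi|\leq Cs^{n-2}$ up to an error that tends uniformly to zero. So the supremum is attained at a bounded scaled distance from a core.

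In the limit we get a nonzero function $\phi$ on $\cat$ that tends to zero at infinity, satisfies $\ell_a(\phi)=0$ for $a\geq1$, and solves the Jacobi equation with right-hand side $\sum_a\lambda_a\zeta_a$. Pairing with $T_a=O(|z|^{1-n})$ gives $\lambda_a=0$. Then $\phi$ is a combination of the $T_a$, and the constraints give $\phi=0$. This is a contradiction.
\end{proof}

\begin{prop}\label{reduction}
For admissible $P$ there is a unique $\phi_P\in X_P$ with $\|\phi_P\|_X\leq c$ such that $\cE_P'(\phi_P)=\lambda\cdot\zeta$ for some $\lambda$. Put $E(P)=\cE_P(\phi_P)$. Then $E$ is continuous, and:
\begin{itemize}
\item[(i)] $\|\phi_P\|_X\leq C\ep$, $\ |E(P)-\cE_P(0)|\leq C\ep^2$, and
$$
|\phi_P|\leq C\ep(s^{n-2}+\ep)+C_\ep\|\phi_P\|_{L^2}.
$$
\item[(ii)] If $\psi\in\cB_P$ and $\ell_{q,a}(\psi)=\ell_{q,a}(\phi_P)$ for $q\in P$, $0\leq a\leq n$, then
$$
\cE_P(\psi)\geq E(P)+c\|\psi-\phi_P\|_{H^1}^2 .
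$$
\item[(iii)] If the inequalities \eqref{admissible} are strict and $P$ is a local maximum of $E$ among sets of the same cardinality, then $\cE_P'(\phi_P)=0$.
\end{itemize}
\end{prop}

\begin{proof}
Existence and uniqueness follow from the contraction principle and Propositions \ref{error} and \ref{linear}. The solution satisfies $\cL\phi_P=f+\lambda\cdot\zeta$ with $\|f\|_\omega\leq C\ep$. It follows that $\|\cE_P'(t\phi_P)\|_\omega\leq C\ep$ for $0\leq t\leq1$. This proves (i). Item (ii) follows from Taylor's formula and Proposition \ref{hessian}(i), since the first order term vanishes.

By the implicit function theorem, $S_P(\phi_P)$ depends in a $C^1$ way on the points of $P$. To prove (iii), move one point $p\in P$ with velocity $\tau e_b$, and transport its coordinate frame in parallel. The functional depends only on the hypersurface. So the derivative of $E$ is the integral of $\lambda\cdot\zeta$ against the $\Xi$-component of the scaled velocity of the hypersurface.

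On a core at $q\neq p$ this component is $\dot\phi_P$. On the core at $p$ it is $\dot\phi_P+T_b+O(\ep)$. Since $\ell_{q,a}(\dot\phi_P)=0$ for $a\geq1$, we get
$$
0=\sum_{a=1}^n\lambda_{p,a}\big(\delta_{ab}+O(\ep)\big),\qquad 1\leq b\leq n .
$$
Hence $\lambda=0$.
\end{proof}

\section{Configurations of maximal energy}

We will maximize
$$
J(P)=E(P)-\fa\,\tau^{n-2}\,\#P=E(P)-\tfrac2n\,\mu_P(\Sigma)
$$
over all admissible sets, of any cardinality.

\begin{prop}\label{lower}
There are admissible sets $P_\tau$ with $\liminf_{\tau\to0}J(P_\tau)\geq Q(w)$.
\end{prop}

\begin{proof}
Let $l=\kappa\,\tau^{(n-2)/n}$, and take a maximal $l$-separated subset of ${\rm spt}\,\mu$. Since $\mu$ is bounded, each Voronoi cell has measure at most $\fc\tau^{n-2}$ if $\kappa$ is a small constant. Divide the points into $O(l^{-n/2})$ groups of diameter at most $l^{1/2}$. From a group whose cells have total measure $m$, keep $\lfloor m/(\fc\tau^{n-2})\rfloor$ points. The resulting sets $P=P_\tau$ satisfy $\|\mu_P-\mu\|_*\to0$.

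The separation gives $\sum_{0<d(p,q)\leq\sigma}(\tau/d(p,q))^{n-2}\leq C\sigma^2$ for every $\sigma>0$ and $p\in P$. Since $w=1$ on $P$, it follows that $b_P(p)=G\mu_{P\setminus\{p\}}(p)-G\mu(p)\to0$ uniformly. Thus $P$ is admissible with arbitrarily small values of $\ep$ as $\tau\to0$. Neither $S_P$ nor $\phi_P$ depends on $\ep$. So Proposition \ref{reduction}(i) gives $E(P)\geq\cA_P(0)-o(1)$.

Fix $R$. The part of $S_P$ over $B_{R\tau}(q)$ contributes $\tau^{n-2}(\fa_R+o(1))$ to $\cA_P(0)$, uniformly in $q$. Outside these balls, whose total volume tends to zero, we have $\tau|\nabla u_P|\leq CR^{1-n}+o(1)$, and $u_P\to w$ in $L^2$. We may assume that $\cA_P(0)$ is bounded along the sequence under consideration. Then the extensions $u_P^e$ are bounded in $H^1(\tS)$. By \eqref{integrand} and weak lower semicontinuity, the lower limit of the outer contribution is at least $Q(w)-CR^{2-2n}$. Now let $R\to\infty$.
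\end{proof}

\begin{prop}\label{convergence}
Let $\tau\to0$ along a sequence, and let $P=P_\tau$ be admissible sets with $\liminf J(P)\geq Q(w)$. Then $\|\mu_P-\mu\|_*\to0$, $\|\phi_P\|_{L^2}\to0$, and $m_i(\phi_P)\to0$ for each $i$.
\end{prop}

\begin{proof}
After passing to a subsequence, $\mu_P$ converges weakly to a measure $\mu_\infty$. Let $f=w+h$, where $h\in C^\infty(\Sigma)$ and $|h|\leq\ep$. We construct a competitor with sheets at height $\tau f$.

For $q\in P$, let $k_q$ be the function
$$
f(q)\Big(1-U\Big(\frac{d(\cdot,q)}{\tau f(q)}\Big)\Big),
$$
cut off between the radii $\tau^{1/2}$ and $2\tau^{1/2}$. Put $k=\max_qk_q$. By Proposition \ref{potential}, $k_q(x)\leq C\ep$ if $q\neq q(x)$. In particular $k=k_q$ near the core at $q$. Modify $f$ on the balls $B_{2R_0\tau}(q)$ to a uniformly Lipschitz function $\tilde f$ that equals $f(q)$ on $B_{R_0\tau}(q)$. The competitor is the catenoid $f(q)\cat$ over each $B_{R_0\tau}(q)$, and the graph of $\tau(\tilde f-k)$ elsewhere.

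The competitor equals $S_P(\psi)$ for a function with $|\psi|+\tau|\nabla\psi|\leq C\ep$. To see this, use Proposition \ref{potential} at the points where $k=k_{q(x)}$. At the other points $s^{n-2}\leq C\ep$, and both hypersurfaces have slope $O(\ep)$. The function $\psi$ is rotationally symmetric on the cores, so $\ell_{q,a}(\psi)=0$ for $a\geq1$.

Outside the cores we have $\int k+|\nabla k|\leq\sum_q\int k_q+|\nabla k_q|=o(1)$ and $\int|\nabla k|^2\leq C$. Almost everywhere $\nabla k=\nabla k_q$ for some $q$. Hence
$$
\sqrt{1+\tau^2|\nabla(\tilde f-k)|^2}-1\leq\sum_q\Big(\sqrt{1+\tau^2|\nabla k_q|^2}-1\Big)+\tau^2|\nabla k||\nabla\tilde f|+\frac{\tau^2}2|\nabla\tilde f|^2 .
$$
We integrate over both sheets, add the cores, and use \eqref{integrand}. This gives
\begin{equation}\label{upper}
\cE_P(\psi)\leq Q(f)+\fa\,\tau^{n-2}\sum_qf(q)^n+C\sup|h|^2+o(1).
\end{equation}

Let $\psi'=\psi+\sum_qt_qZ_q$, where $t_q=\ell_{q,0}(\phi_P-\psi)=O(\ep)$. This does not increase the Euclidean area of any core, because $f(q)\cat$ is minimal and $I(Z)<0$. So \eqref{upper} also holds for $\psi'$. We have $DQ(w)h=-2\int h\,d\mu$. Proposition \ref{reduction}(ii) and the hypothesis on $J$ now yield
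\begin{multline*}
c\limsup\|\psi'-\phi_P\|_{L^2}^2\leq\frac2n\int(w^n-1)\,d\mu_\infty\\
+2\int hw^{n-1}\,d\mu_\infty-2\int h\,d\mu+C\|h\|_{C^1}^2 .
\end{multline*}

Taking $h=0$ shows that $w=1$ on ${\rm spt}\,\mu_\infty$, and that $\psi'-\phi_P\to0$ in $L^2$ for this choice. Replacing a general $h$ by $th$, with $t\to0$ of either sign, then shows that $\mu_\infty=\mu$.

Therefore $u_P\to w$ in $L^1$, and hence in $L^2$ since $u_P$ is bounded. For $h=0$ it follows that $\psi'\to0$ in $L^2$. So $\phi_P\to0$ in $L^2$, and $m_i(\phi_P)\to0$.
\end{proof}

The next proposition estimates the energy of a single neck.

\begin{prop}\label{one-neck}
Suppose that $P$ and $P'=P\setminus\{p\}$ are admissible. Let $u'=u_{P'}+\phi_{P'}$, and let $\beta^\pm$ be the values of $1-u'$ at the two points of $\tS$ over $p$. Then, with $R=\ep^{-1/(2n-4)}$,
$$
J(P)-J(P')\leq\tau^{n-2}\big(-\fc(\beta^++\beta^-)+C\ep R^{-1}+o(1)\big).
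$$
\end{prop}

\begin{proof}
We use the scaled coordinates at $p$. The points of $P'$ lie outside $\{|z|\leq cR^2\}$. By Propositions \ref{potential} and \ref{reduction}(i), on both sheets over $\{|z|\leq R\}$ we have
\begin{equation}\label{flat}
|u'-1|\leq C\ep,\qquad |\nabla_zu'|\leq C\ep R^{-2}.
\end{equation}
We modify $S_{P'}(\phi_{P'})$ in two steps.

First we add the tail of a catenoid. Let $\chi$ be the function $U(\max\{|z|,R\})-1$ on both sheets, cut off between the distances $\tau^{1/2}$ and $2\tau^{1/2}$ from $p$. We also cut it off on the annuli around the cores of $P'$, so that it vanishes on these cores. The latter cutoffs increase the scaled Dirichlet integral by at most
$$
C\sum_{0<d(p,q)\leq\ep}(\tau/d(p,q))^{2n-4}\leq C\ep^2 .
$$
Since $\int_{|z|>R}|\nabla U|^2=\fa-\fa_R+O(R^{4-3n})$ and $R^{4-3n}=\ep R^{-n}$, we get
$$
\frac12\int_{\tS}|\nabla\chi|^2\leq\tau^{n-2}\big(\fa-\fa_R+C\ep R^{-1}+o(1)\big).
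$$
Also $|\chi|+\tau|\nabla\chi|\leq C\ep^{1/2}$ and $\int\chi^2\leq C\tau\int|\nabla\chi|^2$.

For $q\in P'$ put $t_q=\ell_{q,0}(\phi_P)-\ell_{q,0}(\phi_{P'})=O(\ep)$. Let $\eta=\chi+\sum_{q\in P'}t_qZ_q$. Then $\phi_{P'}+\eta\in\cB_{P'}$, and $D\cE_{P'}(\phi_{P'})\eta=0$ because $\ell_{q,a}(\eta)=0$ for $a\geq1$.

In the second order term of Taylor's formula, $\chi$ and the $Z_q$ interact only through the penalty, which is controlled by \eqref{penalty}. The contribution of the $Z_q$ is nonpositive by Proposition \ref{hessian}(ii). For $\chi$ we use \eqref{integrand} and the fact that the Hessian of $\sqrt{1+|p|^2}$ is at most the identity. We obtain
\begin{equation}\label{tail}
\cE_{P'}(\phi_{P'}+\eta)\leq E(P')+\tau^{n-2}\big(\fa-\fa_R+C\ep R^{-1}+o(1)\big).
\end{equation}

Next we replace the two disks over $\{|z|\leq R\}$ by the $\Xi$-graph of a function $\psi_0$ on $\cat_R$. We take $\psi_0=u'-1$ for $|z|\geq2R_0$ and $\psi_0=\ell_{p,0}(\phi_P)Z$ on $\cat_{R_0}$, and we interpolate so that $\psi_0=O(\ep)$ in $C^1$. The boundary values match at $|z|=R$.

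By the first variation formula and \eqref{flat}, the Euclidean area of the part over $\cat_{2R_0}$ is
$$
|\cat_{2R_0}|-\fc(\beta^++\beta^-)+O(\ep R^{-2}+\ep^2).
$$
The area of the rest exceeds $|\cat_R\setminus\cat_{2R_0}|$ by at most
$$
\int_{2R_0\leq|z|\leq R}|\nabla U||\nabla_zu'|+\tfrac12|\nabla_zu'|^2\leq C\ep R^{-1}+C\ep^2R^{n-4}\leq C\ep R^{-1},
$$
where the integral is over both sheets. The removed disks have Euclidean area at least $2|B_R^n|$, and the $m_i$ change by $o(\tau^{n-2})$. So the replacement increases the functional by at most
\begin{equation}\label{neck}
\tau^{n-2}\big(\fa_R-\fc(\beta^++\beta^-)+C\ep R^{-1}+o(1)\big).
\end{equation}

The resulting hypersurface is $S_P(\psi)$, where $|\psi|+\tau|\nabla\psi|\leq C\ep$. By construction $\ell_{q,a}(\psi)=\ell_{q,a}(\phi_P)$ for all $q\in P$ and $0\leq a\leq n$. Hence $E(P)\leq\cE_P(\psi)$ by Proposition \ref{reduction}(ii). The proposition follows from \eqref{tail} and \eqref{neck}.
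\end{proof}

\begin{thm}\label{closing}
Let $x\in{\rm spt}\,\mu$. There are metrics $g_i\to g$ conformal to $g$, smooth, connected, closed, embedded $g_i$-minimal hypersurfaces $S_i$, points $x_i\to x$ and numbers $\tau_i\to0$, such that the dilation of $S_i$ by $\tau_i^{-1}$ about $x_i$ converges to $\cat$ in $C^2_{loc}$.
\end{thm}

\begin{proof}
Fix a small $\ep$. For each small $\tau$, admissible sets have bounded cardinality and uniformly separated points, and the conditions \eqref{admissible} are closed. So $J$ attains its maximum at some admissible $P=P_\tau$. By Proposition \ref{lower}, Proposition \ref{convergence} applies to these sets. In particular $\|\mu_P-\mu\|_*\to0$.

\medskip

{\bf Claim:} If $\tau$ is small, then $b_P(p)\leq\ep/2$ for every $p\in P$.

\medskip

Choose $p\in P$ where $b_P$ is largest, and let $P'=P\setminus\{p\}$. Then $\|\mu_{P'}-\mu\|_*\to0$, and $b_{P'}\leq b_P$ on $P'$ because $G>0$. So $P'$ is admissible. Proposition \ref{one-neck} and \eqref{flat} give $J(P')\geq J(P)-o(1)$. Thus Proposition \ref{convergence} applies to $P'$ as well, and $\|\phi_{P'}\|_{L^2}\to0$.

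At $p$, the function $s$ associated with $P'$ satisfies $s^{n-2}\leq C\ep$. By Proposition \ref{reduction}(i), $|\phi_{P'}|\leq C\ep^2+o(1)$ at the two points over $p$. By Proposition \ref{potential}, $\sum_{q\in P'}|\hat U_q(p)|\leq C\ep^2+o(1)$. Therefore
$$
\beta^\pm=b_P(p)+O(\ep^2)+o(1).
$$
Since $J(P)\geq J(P')$, Proposition \ref{one-neck} gives
$$
b_P(p)\leq C\ep^{1+1/(2n-4)}+o(1).
$$
This proves the claim, as $\ep$ is small.

\medskip

Both inequalities in \eqref{admissible} are therefore strict. By Proposition \ref{reduction}(iii), $\phi_P$ is a critical point of $\cE_P$. So $S_P(\phi_P)$ is minimal for the metric \eqref{metric}, and it is smooth by elliptic regularity. It is connected and embedded because $\|\phi_P\|_X\leq C\ep$ and $u_P\geq c$.

As $\tau\to0$, the metrics \eqref{metric} converge smoothly to $g$, since $m_i(\phi_P)\to0$. Also $d(x,P)\to0$, since $\mu_P\to\mu$. In the scaled coordinates at any point of $P$, the hypersurface is $O(\ep)$-close to $\cat$ in $C^2$ on each fixed bounded set. To conclude, take $\ep_i\to0$ and then $\tau_i$ sufficiently small.
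\end{proof}

By Proposition \ref{obstacle}, we can take $x\in D$ in Theorem \ref{closing}. Every hyperplane of $\mathbb{R}^{n+1}$ that is not horizontal is parallel to a tangent plane of $\cat$, and the horizontal one is a limit of such hyperplanes. This proves Theorem \ref{closing-introduction}.

\section{Generic metrics}

We now prove Theorem \ref{density-introduction}, which we restate.

\begin{thm}\label{density}
Let $M^{n+1}$ be a closed connected manifold, $4\leq n+1\leq7$. The set of smooth metrics $g$ with $\mathcal{T}_g=\Gr$ is residual in the $C^\infty$ topology.
\end{thm}

\begin{proof}
Let $O\subset\Gr$ be a nonempty open set. Let $\mathcal{U}_O$ be the set of metrics that have a nondegenerate, connected, closed, embedded minimal hypersurface with a tangent plane in $O$. This set is open by the implicit function theorem (\cite{white}). Since $\Gr$ has a countable basis, it suffices to prove that $\mathcal{U}_O$ is dense.

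A closed embedded minimal hypersurface can be made nondegenerate, while it remains minimal, by an arbitrarily $C^\infty$-small change of the metric (\cite{imn}, Proposition 2.3). The set $\mathcal{G}_0$ of Theorem \ref{jz} is dense. So it is enough to show that every $g\in\mathcal{G}_0$ is a limit of metrics $g_i$ with $\mathcal{T}_{g_i}\cap O\neq\emptyset$. We can suppose that $\mathcal{T}_g\cap O=\emptyset$.

Choose $(y,\Pi)\in O$, and a small geodesic ball $B_{2\rho}(y)$ contained in the projection of $O$ to $M$. A hypersurface that is properly embedded in this ball is two-sided. By Theorem \ref{bernstein} and the usual point selection and rescaling argument, there is a constant $C$ such that $|A|\leq C$ on $\Sigma\cap B_\rho(y)$ whenever $\Sigma$ is a closed embedded minimal hypersurface that is stable in $B_{2\rho}(y)$.

By Theorem \ref{jz}, some connected, closed, embedded minimal hypersurface $\Sigma$ violates this bound. Hence $D=\Sigma\cap B_{2\rho}(y)$ is unstable. Let $x\in D$, $g_i$ and $S_i$ be given by Theorem \ref{closing-introduction}. The open set $O$ contains a hyperplane of $T_xM$, so it contains a tangent plane of $S_i$ for arbitrarily large $i$. This completes the proof.
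\end{proof}

\begin{thebibliography}{99}

\bibitem{almgren}
Almgren, F., \textit{The theory of varifolds,} Mimeographed notes, Princeton (1965).

\bibitem{ao-wei-zeng}
Ao, W., Wei, J., and Zeng, J., \textit{An optimal bound on the number of interior spike solutions for the Lin--Ni--Takagi problem,} J. Funct. Anal. 265 (2013), 1324--1356.

\bibitem{chodosh-li}
Chodosh, O., and Li, C., \textit{Stable minimal hypersurfaces in $\mathbb{R}^4$,} Acta Math. 233 (2024), 1--31.

\bibitem{clms}
Chodosh, O., Li, C., Minter, P., and Stryker, D., \textit{Stable minimal hypersurfaces in $\mathbb{R}^5$,} arXiv:2401.01492.

\bibitem{chu-stern}
Chu, A. C.-P., and Stern, D., \textit{Minimal surface doublings and electrostatics for Schr\"odinger operators,} preprint (2025).

\bibitem{derosa-halavati}
De Rosa, A., and Halavati, A., \textit{The anisotropic Weyl law and Grassmannian equidistribution,} arXiv:2610.18599.

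\bibitem{fakhi-pacard}
Fakhi, S., and Pacard, F., \textit{Existence result for minimal hypersurfaces with a non-zero finite number of planar ends,} Manuscripta Math. 103 (2000), 465--512.

\bibitem{hong-li-wang}
Hong, H., Li, H., and Wang, G., \textit{The stable Bernstein theorem in $\mathbb{R}^7$,} arXiv:2609.15720.

\bibitem{imn}
Irie, K., Marques, F. C., and Neves, A., \textit{Density of minimal hypersurfaces for generic metrics,} Ann. of Math. 187 (2018), 963--972.

\bibitem{jiao-zou}
Jiao, X., and Zou, W., \textit{Density of tangent planes of closed minimal surfaces in three-manifolds,} arXiv:2612.46722.

\bibitem{kapouleas}
Kapouleas, N., \textit{Minimal surfaces in the round three-sphere by doubling the equatorial two-sphere, I,} J. Differential Geom. 106 (2017), 393--449.

\bibitem{kapouleas-mcgrath}
Kapouleas, N., and McGrath, P., \textit{Generalizing the linearized doubling approach, I: General theory and new minimal surfaces and self-shrinkers,} Camb. J. Math. 11 (2023), 299--439.

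\bibitem{kapouleas-yang}
Kapouleas, N., and Yang, S.-D., \textit{Minimal surfaces in the three-sphere by doubling the Clifford torus,} Amer. J. Math. 132 (2010), 257--295.

\bibitem{kapouleas-zou}
Kapouleas, N., and Zou, J., \textit{Minimal hypersurfaces in $\mathbb{S}^4(1)$ by doubling the equatorial $\mathbb{S}^3$,} preprint (2024).

\bibitem{kinderlehrer-stampacchia}
Kinderlehrer, D., and Stampacchia, G., \textit{An introduction to variational inequalities and their applications,} Academic Press (1980).

\bibitem{mns}
Marques, F. C., Neves, A., and Song, A., \textit{Equidistribution of minimal hypersurfaces for generic metrics,} Invent. Math. 216 (2019), 421--443.

\bibitem{mazet}
Mazet, L., \textit{Stable minimal hypersurfaces in $\mathbb{R}^6$,} arXiv:2405.14676.

\bibitem{pitts}
Pitts, J., \textit{Existence and regularity of minimal surfaces on Riemannian manifolds,} Mathematical Notes 27, Princeton University Press (1981).

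\bibitem{sandier-serfaty}
Sandier, E., and Serfaty, S., \textit{A rigorous derivation of a free-boundary problem arising in superconductivity,} Ann. Sci. \'Ecole Norm. Sup. 33 (2000), 561--592.

\bibitem{schoen-simon}
Schoen, R., and Simon, L., \textit{Regularity of stable minimal hypersurfaces,} Comm. Pure Appl. Math. 34 (1981), 741--797.

\bibitem{tam-zhou}
Tam, L.-F., and Zhou, D., \textit{Stability properties for the higher dimensional catenoid in $\mathbb{R}^{n+1}$,} Proc. Amer. Math. Soc. 137 (2009), 3451--3461.

\bibitem{white}
White, B., \textit{The space of minimal submanifolds for varying Riemannian metrics,} Indiana Univ. Math. J. 40 (1991), 161--200.

\end{thebibliography}
\end{document}
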